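\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A Dini criterion for hypoelliptic quadratic equations]{A Dini criterion for the null-controllability of Kramers--Fokker--Planck and hypoelliptic quadratic equations}
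\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the holes of a control subset may grow at infinity for hypoelliptic quadratic equations with real coefficients. Consider such an equation, with zero singular space and a degenerate diffusion which needs $k\geq1$ commutators to generate all directions. For a regular density $\rho(x)=\jp{x}\eps(\jp{x})$, null-controllability holds from every subset that is thick with respect to $\rho$ if and only if $\int^{\infty}\eps(r)^{1/k}\,dr/r<+\infty$. When the integral converges, it holds in every positive time. When it diverges, the ground state cannot be driven to zero, in any time, from outside a thin horn. In particular, sublinear growth of the holes is not sufficient for the Kramers--Fokker--Planck equation, which tolerates holes of radius $|x|/\log^a|x|$ exactly when $a>1$. We also find the regular densities that are admissible for all accretive quadratic operators with zero singular space.
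\end{abstract}
\maketitle

\section{Introduction}

A function with bounded spectrum cannot be concentrated outside a set which fills a fixed proportion of every large ball. This uncertainty principle is the Logvinenko--Sereda theorem, and such sets are called thick. Its quantitative form, due to Kovrijkine~\cite{Ko}, is the basis of the result of Egidi and Veseli\'c~\cite{EV}, and of Wang, Wang, Zhang and Zhang~\cite{WWZZ}: the heat equation on $\rr^n$ can be controlled to zero from $\omega$ exactly when $\omega$ is thick. For a confined equation, solutions decay at infinity and the holes of $\omega$ may be unbounded. The present work is concerned with their largest admissible size, measured as follows.

\begin{definition}[Thickness with respect to a density]
Let $\rho:\rr^n\to(0,+\infty)$ and $0<\gamma\leq1$. A measurable set $\omega\subset\rr^n$ is \emph{$\gamma$-thick with respect to $\rho$} if
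$$\forall x\in\rr^n,\quad |\omega\cap B(x,\rho(x))|\geq\gamma|B(x,\rho(x))|.$$
It is \emph{thick with respect to $\rho$} if this holds for some $\gamma>0$.
\end{definition}

\begin{definition}[Null-controllability]
Let $(e^{-tP})_{t\geq0}$ be a strongly continuous semigroup on $L^2(\rr^n)$. A datum $f_0\in L^2(\rr^n)$ \emph{can be driven to zero from $\omega$ in time $T$} if, for some $h\in L^2((0,T)\times\rr^n)$, the mild solution of
\begin{equation}\label{control}
(\partial_t+P)f=\un_\omega h,\qquad f|_{t=0}=f_0,
\end{equation}
vanishes at time $T$. The equation is \emph{null-controllable from $\omega$ in time $T$} when every datum has this property.
\end{definition}

We write $\|\cdot\|$ for the norm of $L^2(\rr^n)$ and $\jp{x}=(1+|x|^2)^{1/2}$. By duality, null-controllability amounts to the observability estimate
\begin{equation}\label{obs}
\exists C>0,\ \forall u_0\in L^2(\rr^n),\quad \|e^{-TP^*}u_0\|^2\leq C\int_0^T\|e^{-tP^*}u_0\|_{L^2(\omega)}^2\,dt.
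\end{equation}

The operators considered here are the Weyl quantizations $P=q^w$ of quadratic forms $q:\rr^{2n}\to\cc$ with $\re q\geq0$. If $F$ is the Hamilton map of $q$, the \emph{singular space} of Hitrik and Pravda-Starov~\cite{HP} is
\begin{equation}\label{sing}
S=\rr^{2n}\cap\bigcap_{j\geq0}\Ker\big[\re F(\im F)^j\big].
\end{equation}
When $S=\{0\}$, we denote by $k_0$ the least integer such that the terms $j\leq k_0$ already give $\{0\}$. The semigroup is then smoothing in the Gelfand--Shilov space $S^{1/2}_{1/2}(\rr^n)$, see~\cite{HPV}. Null-controllability was derived from this fact by Beauchard and Pravda-Starov~\cite{BP} for a class of open sets, and by Beauchard, Jaming and Pravda-Starov~\cite{BJP} for all thick sets. Unbounded holes were allowed in~\cite{MPS}:

\begin{theorem}[Martin \& Pravda-Starov]\label{thMPS}
Assume that $\re q\geq0$ and $S=\{0\}$. Let $\rho$ be a $\frac12$-Lipschitz function, bounded below by a positive constant, with $\rho(x)=O(\jp{x}^{1-\delta})$ for some $\delta>0$. Then \eqref{control} is null-controllable in every positive time from every set that is thick with respect to $\rho$.
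\end{theorem}

Dicke, Seelmann and Veseli\'c~\cite{DSV} removed the regularity assumption from the underlying spectral inequality for Hermite functions. For the harmonic oscillator, Alphonse and Seelmann~\cite{AS} reached $\rho(x)\approx|x|/(\log|x|\,(\log\log|x|)^a)$ with $a>2$, and asked whether any sublinear growth is admissible. In the other direction, Miller~\cite{Mi} showed that the harmonic oscillator cannot be controlled from a half-space, whose holes grow linearly.

These results suggest that the threshold should be $\rho(x)=o(|x|)$. Indeed, under this condition the constant in the spectral inequality of~\cite{AS} for Hermite functions of degree at most $N$ is $e^{o(N)}$, whereas the semigroup damps the higher modes like $e^{-cN}$ at any fixed positive time~\cite{BP}.

We show that this prediction is wrong for hypoelliptic equations, and we find the true threshold for all those with real coefficients. It is a Dini condition on $\rho(x)/|x|$, whose exponent is given by the Kalman index of the diffusion (Theorem~\ref{main}). The obstruction is a backward propagation of smallness along thin horns. It is related to the backward uniqueness theorem of Escauriaza, Seregin and \v{S}ver\'ak~\cite{ESS} in half-spaces; see also~\cite{MZ} for the lack of null-controllability on the half-line, and~\cite{WZ} for backward uniqueness for Kolmogorov operators. For the heat operator, backward uniqueness fails in cones with opening less than $\pi/2$, by an example of Escauriaza presented in~\cite{LS}. For a degenerate diffusion, a thin horn looks like a half-space during a short time which depends on its aperture. We prove that these short times add up over the successive scales.

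\section{Statements of the main results}

\subsection{The criterion for operators with real coefficients}
The accretive quadratic operators with real coefficients are
\begin{equation}\label{P}
P=-\dv(Q\nabla)+Bx\cdot\nabla+Rx\cdot x+\tfrac12\Tr B,
\end{equation}
where $Q,R,B$ are real $n\times n$ matrices and $Q,R$ are symmetric and non-negative. The symbol is $Q\xi\cdot\xi+Rx\cdot x+iBx\cdot\xi$. We set
$$E_j=\Ran Q+B\Ran Q+\dots+B^j\Ran Q.$$
Formula \eqref{sing} gives $S=\bigcap_j\Ker(RB^j)\times\bigcap_j\Ker(Q(B^T)^j)$. Our assumption is that $S=\{0\}$ and that $Q$ is not invertible, that is,
\begin{equation}\label{H}
\bigcap_{j\geq0}\Ker(RB^j)=\{0\}\quad\text{and}\quad E_{k-1}\neq E_k=\rr^n\ \text{ for some }k\geq1.
\end{equation}
The integer $k$ is the \emph{Kalman index} of $P$. Such an operator has a Gaussian eigenfunction $e^{-\frac12Mx\cdot x}$ with $M>0$, its \emph{ground state}; see Section~\ref{appOU}. The adjoint $P^*$ is obtained by changing $B$ into $-B$, so it satisfies \eqref{H} with the same spaces $E_j$.

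We call \emph{regular density} a function $\rho(x)=\jp{x}\eps(\jp{x})$, where $\eps:[1,+\infty)\to(0,\frac12]$ is non-increasing and $\eps(2r)/\eps(r)\to1$ as $r\to+\infty$. Constants, negative powers of logarithms and of iterated logarithms, and their products are possible choices for $\eps$.

\begin{theorem}\label{main}
Let $P$ satisfy \eqref{P} and \eqref{H}, and let $\rho(x)=\jp{x}\eps(\jp{x})$ be a regular density. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] From every set that is thick with respect to $\rho$, the equation \eqref{control} is null-controllable in every positive time.
\item[$(ii)$] For some $0<\gamma<1$, from every set that is $\gamma$-thick with respect to $\rho$, the ground state can be driven to zero in some finite time.
\item[$(iii)$] The following Dini condition holds:
\begin{equation}\label{dini}
\int_1^{+\infty}\eps(r)^{\frac1k}\,\frac{dr}{r}<+\infty.
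\end{equation}
\end{itemize}
\end{theorem}

The basic example is the Kramers--Fokker--Planck operator
$$K=-\Delta_v+\tfrac14|v|^2+v\cdot\nabla_x-Ax\cdot\nabla_v,\qquad X=(x,v)\in\rr^{2d},$$
with $A$ real, symmetric and invertible. It satisfies \eqref{H} with $k=1$ and $E_0=\{x=0\}$.

\begin{corollary}
Let $a\geq0$ and $\rho(X)=\frac12\jp{X}\log^{-a}(e+\jp{X})$. The equation $(\partial_t+K)f=\un_\omega h$ is null-controllable from every set $\omega$ that is thick with respect to $\rho$ if and only if $a>1$.
\end{corollary}

\subsection{Location of the obstruction}
Theorem~\ref{main} follows from two more precise results. They show that the Dini condition is needed near the subspace $E_{k-1}$, and only there. Given a unit vector $e\in\Ran Q$ and $\sigma,r_0>0$, consider the horn
\begin{equation}\label{horn}
\mathcal H=\big\{x\in\rr^n:\ x\cdot e>r_0,\ \dist(x,E_{k-1})<\sigma\rho(x)\big\}.
\end{equation}

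\begin{theorem}\label{neg}
Let $P$ satisfy \eqref{P} and \eqref{H}, and let $\rho$ be a regular density for which the integral \eqref{dini} diverges. If $\omega$ is disjoint from a horn \eqref{horn}, then there is no $T>0$ such that the ground state can be driven to zero from $\omega$ in time $T$.
\end{theorem}

For instance, when $d=1$, the Kramers--Fokker--Planck equation is not null-controllable in any time from the complement of the cone $\{|x|<\sigma v\}$, however small $\sigma>0$ is. The same is true for the complement of $\{v>2,\ |x|<v/\log v\}$.

\begin{theorem}\label{pos}
Let $P$ satisfy \eqref{P} and \eqref{H}. Let $\rho$ be a locally bounded function with $\inf\rho>0$ and $\rho(x)=o(|x|)$ at infinity. Assume that, for some $\sigma>0$ and some positive non-increasing function $\eps$ satisfying \eqref{dini},
$$\rho(x)\leq\jp{x}\eps(\jp{x})\quad\text{whenever}\quad\dist(x,E_{k-1})\leq\sigma|x|.$$
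Then \eqref{control} is null-controllable in every positive time from every set that is thick with respect to $\rho$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A regular density is bounded below, and \eqref{dini} forces $\eps$ to tend to zero. Theorem~\ref{pos} thus shows that $(iii)$ implies $(i)$, which obviously implies $(ii)$. Next, if $y\in B(x,\rho(x))$, then $\frac12\jp{x}\leq\jp{y}\leq\frac32\jp{x}$, so $\rho(y)\leq C\rho(x)$. Hence $\mathcal H\cap B(x,\rho(x))$ lies within distance $C\sigma\rho(x)$ of a hyperplane containing $E_{k-1}$. For any $\gamma<1$, the set $\rr^n\setminus\mathcal H$ is therefore $\gamma$-thick with respect to $\rho$ when $\sigma$ is small. By Theorem~\ref{neg}, $(ii)$ implies $(iii)$.
\end{proof}

\subsection{Quadratic operators with complex coefficients}
A simpler version of the proof of Theorem~\ref{pos} applies to every operator in Theorem~\ref{thMPS}.

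\begin{theorem}\label{complex}
Let $P=q^w$ with $\re q\geq0$ and $S=\{0\}$. Assume that $\inf\rho>0$ and $\rho(x)\leq\jp{x}\eps(\jp{x})$, where $\eps$ is non-increasing and
$$\int_1^{+\infty}\eps(r)^{\frac1{2k_0+1}}\,\frac{dr}r<+\infty.$$
Then \eqref{control} is null-controllable in every positive time from every set that is thick with respect to $\rho$.
\end{theorem}

Together with Theorem~\ref{main}, this gives the optimal form of Theorem~\ref{thMPS}.

\begin{corollary}
Let $\rho(x)=\jp{x}\eps(\jp{x})$ be a regular density. The conclusion of Theorem~\ref{thMPS} holds in all dimensions and for all $q$ with $\re q\geq0$ and $S=\{0\}$ if and only if $\eps(r)=O(\log^{-a}r)$ for every $a>0$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{complex}. Conversely, the operator $-\partial_{x_1}^2+|x|^2+\sum_{j=1}^kx_j\partial_{x_{j+1}}$ on $\rr^{k+1}$ satisfies \eqref{H} with index $k$. Hence \eqref{dini} holds for every $k\geq1$, and $\eps(r)^{1/k}\log r$ is bounded by the integral in \eqref{dini}.
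\end{proof}

We do not determine the exact threshold for each individual operator with non-real coefficients. Note also that Theorem~\ref{main} characterizes densities, and not individual control subsets.

\subsection{Outline of the work}
Section~\ref{secneg} contains the proof of Theorem~\ref{neg}; its main point is Proposition~\ref{key}. Theorems~\ref{pos} and~\ref{complex} are proved in Section~\ref{secpos}. The appendix, Section~\ref{app}, collects the facts on Ornstein--Uhlenbeck operators used in both sections and two lemmas of complex analysis.

\section{Proof of Theorem~\ref{neg}}\label{secneg}

We use the notation of Section~\ref{appOU}: the ground state $e^{-m}$, the operators $L$ and $L_\tau$ with drift matrices $D$ and $D_\tau$, the projections $\Pi_j$, the dilations $\delta_\tau$ and the quadratic forms $\psi_\tau$. We also write $y_1=y\cdot e$. The plan is as follows. At distance $V$ from the origin, and on the time scale $\tau\approx\eps(V)^{1/k}$, the horn contains a large half-ball in the rescaled variables. We show that Gaussian decay in this half-ball over a range of scales reproduces itself at the earlier time $t-\tau$, over a shifted range of scales. Iterating this fact covers a time comparable to the integral \eqref{dini}.

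\subsection{Step 1. Gaussian solutions of the transposed equation}
Let $0<\tau\leq\kappa$, where $\kappa$ is small, and let $|s|\leq1$. Write $W_s=W_s(D_\tau)$, see \eqref{W}. This matrix has the sign of $s$, and we set $|W_s|=\operatorname{sgn}(s)W_s$. Fix $C_0\geq1$ such that $\|e^{sD_\tau}\|\leq C_0$ and $\|W_s\|\leq C_0|s|$ for all $0\leq\tau\leq1$, and define
$$b=\frac1{16C_0},\qquad c_0=\frac{Qe\cdot e}4>0,\qquad\beta=\min\Big(\frac b{12C_0^2},\frac{c_0}2\Big).$$
In Steps 1 and 2, the letter $C$ denotes constants depending only on $Q$, $D$ and $e$. Since $D_0^Te=0$ and $D_\tau=D_0+O(\tau)$, we have for small $\kappa$
\begin{equation}\label{height}
|e^{-sD_\tau^T}e-e|\leq C\kappa,\qquad |W_s|e\cdot e\geq2c_0|s|.
\end{equation}

Put $\tilde y=e^{-sD_\tau}y$. For every $\zeta\in\cc^n$, the function $\exp(\zeta\cdot\tilde y-W_s\zeta\cdot\zeta-s\Tr D_\tau)$ solves $\partial_s\phi=L_\tau^t\phi$, where $L_\tau^t=-\dv(Q\nabla)-D_\tau y\cdot\nabla-\Tr D_\tau$ is the transpose of $L_\tau$. Replace $\zeta$ by $\zeta+i\sqrt{2b}\,G$, where $G$ is a standard Gaussian vector in $\rr^n$, and take the expectation. As $4b\|W_s\|\leq\frac14$, we obtain the solution
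$$\phi_\zeta(s,y)=\frac{e^{-s\Tr D_\tau}}{\sqrt{\det(1-4bW_s)}}\exp\big(\zeta\cdot\tilde y-W_s\zeta\cdot\zeta-b(1-4bW_s)^{-1}p\cdot p\big),\qquad p=\tilde y-2W_s\zeta,$$
which satisfies $\phi_\zeta(0,y)=e^{\zeta\cdot y-b|y|^2}$. The eigenvalues of $(1-4bW_s)^{-1}$ lie in $[\frac45,\frac43]$. Therefore
$$-\re\big(b(1-4bW_s)^{-1}p\cdot p\big)\leq-\tfrac b3|\tilde y|^2+8b|W_s\zeta|^2\leq-4\beta|y|^2+\tfrac12|W_s|\zeta\cdot\bar\zeta.$$
Let $\zeta=ae+i\xi$ with $0\leq a\leq\Lambda$ and $\xi\in\rr^n$. By \eqref{height},
$$a\tilde y_1\leq ay_1+C\kappa\Lambda|y|\leq ay_1+2\beta|y|^2+C\kappa\Lambda^2.$$
It follows that
\begin{equation}\label{phi}
|\phi_\zeta(s,y)|\leq C\exp\big(C\kappa\Lambda^2+\Theta_s+ay_1-2\beta|y|^2\big),
\end{equation}
where
\begin{equation}\label{Theta}
\Theta_s=\begin{cases}\frac32W_s\xi\cdot\xi-\frac12a^2W_se\cdot e&\text{if }s\geq0,\\[2pt] \frac32a^2|W_s|e\cdot e-\frac12|W_s|\xi\cdot\xi&\text{if }s\leq0.\end{cases}
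\end{equation}

\subsection{Step 2. Gaussian decay improves backwards in time}

\begin{proposition}\label{key}
For every $0<\eta\leq\beta$ there exist $c,\theta,\kappa\in(0,1)$ and $\Lambda_0\geq1$ with the following property. Let $0<\tau\leq\kappa$ and $\Lambda\geq\Lambda_0$. Let $u$ solve $(\partial_s+L_\tau)u=H$ in the sense of distributions on $(-1,1)\times\rr^n$, with $e^{-\kappa|y|^2}u\in C([-1,1];L^2(\rr^n))$. Assume that
\begin{itemize}
\item[$(a)$] $\sup_{|s|\leq1}\|e^{-\kappa|y|^2}u(s)\|\leq1$ and $\int_{-1}^1\|e^{-\kappa|y|^2}H(s)\|^2ds\leq1$,
\item[$(b)$] $H=0$ where $y_1>\kappa\Lambda$ and $|y|<\Lambda/\kappa$,
\item[$(c)$] $\|e^{ay_1-\beta|y|^2}u(1)\|\leq e^{\beta a^2}$ for all $\theta\Lambda\leq a\leq\Lambda$.
\end{itemize}
Then
\begin{equation}\label{concl}
\|e^{ay_1-\eta|y|^2}u(0)\|\leq e^{\eta a^2}\qquad\text{for all }\ \tfrac12c\theta\Lambda\leq a\leq c\Lambda.
\end{equation}
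\end{proposition}

\begin{proof}
We assume from the start that $2\kappa\leq\eta$. If $y$ is outside the set in $(b)$ and $0\leq a\leq\Lambda$, then $ay_1\leq\kappa\Lambda^2+\kappa|y|^2$. Hence
\begin{equation}\label{source}
\int_{-1}^1\Big(\|e^{ay_1-2\beta|y|^2}H(s)\|_{L^1}+\|e^{ay_1-2\beta|y|^2}H(s)\|_{L^2}\Big)ds\leq Ce^{\kappa\Lambda^2}.
\end{equation}
Consider the entire function
$$\Phi(\zeta)=\int_{\rr^n}u(0,y)e^{\zeta\cdot y-b|y|^2}dy.$$
By $(a)$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{trivial}
|\Phi(ae+i\xi)|\leq Ce^{Ca^2},\qquad a\geq0,\ \xi\in\rr^n.
\end{equation}
The Gaussian $\phi_\zeta$ decays faster than $e^{-\kappa|y|^2}$, so we may use it as a test function. For $|s_1|\leq1$, this gives
\begin{equation}\label{duhamel}
\Phi(\zeta)=\int_{\rr^n}u(s_1)\phi_\zeta(s_1)\,dy+\int_{s_1}^0\int_{\rr^n}H\phi_\zeta\,dy\,ds.
\end{equation}

\medskip
\noindent\emph{High frequencies.} Let $0<s_0\leq b$ be a parameter. Denote by $\Phi_1$ and $\Phi_2$ the two terms of \eqref{duhamel} for $s_1=-s_0$. By Section~\ref{appOU}, the matrix $|W_{-s_0}|$ is bounded below by some $\lambda>0$, which depends on $s_0$ but not on $\tau$. From $(a)$, \eqref{phi} and \eqref{Theta},
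$$|\Phi_1(ae+i\xi)|\leq C\exp\big(C\kappa\Lambda^2+Ca^2-\tfrac\lambda2|\xi|^2\big).$$
We can thus find $K\geq1$, depending on $s_0$, such that
\begin{equation}\label{old}
\|\Phi_1(ae+i\,\cdot)\|_{L^2(|\xi|\geq Ka)}\leq C\lambda^{-n/4}e^{C\kappa\Lambda^2},\qquad0\leq a\leq\Lambda.
\end{equation}

Next, $\xi\mapsto\Phi_2(ae-i\xi)$ is the Fourier transform of $e^{ay_1-b|y|^2}\int_0^{s_0}e^{-sL_\tau}H(-s)\,ds$. By \eqref{kolmo},
$$(e^{-sL_\tau}v)(y)=\mathbb E\,v(y'),\qquad y'=e^{-sD_\tau}y+Z,\qquad Z=(2W_s)^{1/2}G.$$
It follows from \eqref{height} and the choice of $\beta$ that
$$ay_1-b|y|^2\leq ay_1'-2\beta|y'|^2+C\kappa\Lambda^2+Ca|Z|+|Z|^2.$$
Since $|Z|^2\leq2C_0s_0|G|^2\leq\frac18|G|^2$, we have $\mathbb E\,e^{Ca|Z|+|Z|^2}\leq Ce^{Cs_0a^2}$. Minkowski's inequality, the change of variables $y\mapsto y'$ and \eqref{source} then yield
\begin{equation}\label{recent}
\|\Phi_2(ae+i\,\cdot)\|_{L^2(\rr^n)}\leq Ce^{C\kappa\Lambda^2+Cs_0a^2},\qquad0\leq a\leq\Lambda.
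\end{equation}

\medskip
\noindent\emph{Low frequencies.} By \eqref{height} and \eqref{Theta}, there is $0<\alpha\leq1$, depending only on $Q,D,e$, such that $\Theta_s\leq-\frac12c_0sa^2\leq-\beta sa^2$ when $s\geq0$ and $|\xi|\leq\alpha a$. We use \eqref{duhamel} with $s_1=1$. The first term is estimated by \eqref{phi} and $(c)$, and the second one by \eqref{phi} and \eqref{source}. We obtain
\begin{equation}\label{sector}
|\Phi(ae+i\xi)|\leq Ce^{C\kappa\Lambda^2},\qquad\theta\Lambda\leq a\leq\Lambda,\quad|\xi|\leq\alpha a.
\end{equation}

Now fix any $a>0$ with $2Ka\leq\Lambda$, and any $\xi$ with $|\xi|\leq Ka$. Write $\xi=\xi_1e+\xi'$ with $\xi'\perp e$, and consider the subharmonic function
$$w(z)=\log|\Phi(ze+i\xi')|-C_1(1+\kappa\Lambda^2),\qquad z\in\cc.$$
Let $r=2\theta\Lambda+4Ka/\alpha$. If the constant $C_1$ is large enough, \eqref{trivial} shows that $w\leq0$ on the imaginary axis, and that $w\leq C\Lambda^2$ on the half-disc $\{|z|\leq\Lambda,\ \re z\geq0\}$. Moreover, \eqref{sector} shows that $w\leq0$ when $r\leq|z|\leq\Lambda$ and $|\arg z|\leq\alpha/4$. Indeed, such points satisfy $\re z\geq|z|/2\geq\theta\Lambda$, $|\im z|\leq\frac\alpha2\re z$ and $|\xi'|\leq\frac\alpha2\re z$. We apply Lemma~\ref{PL} at the point $z=a+i\xi_1$, for which $|z|\leq2Ka\leq\min(r,\Lambda)$. With an exponent $\mu>2$ depending only on $\alpha$, we get
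\begin{equation}\label{low}
|\Phi(ae+i\xi)|\leq C\exp\big(C\kappa\Lambda^2+C\theta^\mu\Lambda^2+CK^\mu a^\mu\Lambda^{2-\mu}\big).
\end{equation}

\medskip
\noindent\emph{Choice of the constants.} Let $0<c'\leq1/(2K)$ and $\frac12c'\theta\Lambda\leq a\leq c'\Lambda$. We use \eqref{low} for $|\xi|\leq Ka$, and \eqref{old} and \eqref{recent} for $|\xi|\geq Ka$. By Plancherel's theorem,
$$\|e^{ay_1-b|y|^2}u(0)\|\leq C(\lambda^{-n/4}+\Lambda^{n/2})\exp\Big[Ca^2\Big(s_0+K^\mu c'^{\,\mu-2}+\frac{\theta^{\mu-2}}{c'^{\,2}}+\frac{\kappa}{(c'\theta)^2}\Big)\Big].$$
Set $\nu=\eta/(2b)\in(0,1)$. We choose, in this order, $s_0$ (which fixes $\lambda$ and $K$), $c'$, $\theta$ and $\kappa$ small, and then $\Lambda_0$ large. Since $\mu>2$, this can be done so that the right-hand side is at most $e^{\nu\eta a^2}$. As $\nu b+(1-\nu)\kappa\leq\eta$, H\"older's inequality and $(a)$ give
$$\|e^{\nu ay_1-\eta|y|^2}u(0)\|\leq\|e^{ay_1-b|y|^2}u(0)\|^\nu\,\|e^{-\kappa|y|^2}u(0)\|^{1-\nu}\leq e^{\eta(\nu a)^2}.$$
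This is \eqref{concl} with $c=\nu c'$.
\end{proof}

\subsection{Step 3. Descent through the scales}
Assume that a control $h$ drives $f_0=e^{-m}$ to zero in time $T$, and let $f$ be the corresponding solution of \eqref{control}. We extend it to $t\leq0$ by $f(t)=e^{-\lambda_0t}e^{-m}$ and $h(t)=0$, where $\lambda_0$ is the eigenvalue of the ground state. For a constant $g_0>0$, set
$$g=g_0e^{\lambda_0t+m}f,\qquad\mathsf H=g_0e^{\lambda_0t+m}\un_\omega h.$$
By \eqref{conj}, $(\partial_t+L)g=\mathsf H$ on $(-\infty,T)\times\rr^n$. Moreover $\mathsf H=0$ on the horn $\mathcal H$, and
$$g(T)=0,\qquad g(t)\equiv g_0\ \text{ for }t\leq0.$$
We take $g_0$ so small that $\sup_{t\leq T}\|e^{-m}g(t)\|\leq1$ and $\int_{-\infty}^T\|e^{-m}\mathsf H(t)\|^2dt\leq1$.

Let $c,\theta,\kappa,\Lambda_0$ be given by Proposition~\ref{key} for $\eta=2^{-2k-1}\beta$. Fix $c_1>0$ such that $c_1^k\leq\sigma\kappa^2/2$ and $c_1\leq\kappa/(1+\|M\|)$, and define
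$$V_j=c^{-j},\qquad\tau_j=c_1\eps(V_j)^{1/k},\qquad\Lambda_j=V_j\tau_j^{-1/2}.$$
Since $\eps$ is non-increasing and the integral \eqref{dini} diverges,
\begin{equation}\label{diverge}
\sum_j\tau_j=+\infty.
\end{equation}
Since $\rho$ is regular, the following inequalities hold for all $j$ larger than some $j_0$:
$$\tau_j\leq\tau_{j-1}\leq2\tau_j,\qquad\eps(2V_j/\kappa)\geq\tfrac12\eps(V_j),\qquad\kappa V_j\geq r_0,\qquad\Lambda_j\geq\Lambda_0.$$
We say that a time $t\leq T$ has the property $(\mathrm P_j)$ if
$$\big\|\exp\big(a\tau_j^{-1/2}\,x\cdot e-\beta\psi_{\tau_j}(x)\big)g(t)\big\|\leq e^{\beta a^2}\qquad\text{for all }\ \theta\Lambda_j\leq a\leq\Lambda_j.$$

We claim that if $j>j_0$ and $t$ has the property $(\mathrm P_j)$, then $t-\tau_j$ has the property $(\mathrm P_{j-1})$. Write $\tau=\tau_j$, $V=V_j$, $\Lambda=\Lambda_j$ and $J=\det(\sqrt\tau\delta_\tau)$, and set
$$x=\sqrt\tau\delta_\tau y,\qquad u(s,y)=J^{1/2}g(t-\tau+\tau s,x),\qquad H(s,y)=\tau J^{1/2}\mathsf H(t-\tau+\tau s,x).$$
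Then $(\partial_s+L_\tau)u=H$, $|y|^2=\psi_\tau(x)$ and $y_1=\tau^{-1/2}x\cdot e$. Assumption $(a)$ holds because $m(x)\leq\|M\|\tau|y|^2\leq\kappa|y|^2$, and assumption $(c)$ is $(\mathrm P_j)$. To check $(b)$, let $y_1>\kappa\Lambda$ and $|y|<\Lambda/\kappa$. Then $x\cdot e>\kappa V\geq r_0$ and $\kappa V\leq\jp{x}\leq2V/\kappa$, and therefore
$$\dist(x,E_{k-1})=|\Pi_kx|<\frac{\tau^kV}\kappa\leq\frac{\sigma\kappa}2V\eps(V)\leq\sigma\rho(x).$$
Thus $x\in\mathcal H$, and \eqref{concl} holds.

Given $a'\in[\theta\Lambda_{j-1},\Lambda_{j-1}]$, put $a=a'(\tau_j/\tau_{j-1})^{1/2}$. Then
$$\tfrac12c\theta\Lambda_j\leq a\leq c\Lambda_j,\qquad a\tau_j^{-1/2}=a'\tau_{j-1}^{-1/2},\qquad\eta a^2\leq\beta a'^{\,2}.$$
We also have $\eta\psi_{\tau_j}\leq\beta\psi_{\tau_{j-1}}$. Hence \eqref{concl} implies $(\mathrm P_{j-1})$ at time $t-\tau_j$, which proves the claim.

The time $T$ has all the properties $(\mathrm P_j)$. Given $j>j_0$, by \eqref{diverge} there is $l>j$ such that $\tau_{j+1}+\dots+\tau_l>T$. Starting from $(\mathrm P_l)$ at time $T$, the claim shows that $(\mathrm P_j)$ holds at some negative time, where $g\equiv g_0$. We take $a=\Lambda_j$ and compute the Gaussian integral:
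$$g_0\det(\sqrt{\tau_j}\delta_{\tau_j})^{1/2}\Big(\frac\pi{2\beta}\Big)^{n/4}e^{\Lambda_j^2/(4\beta)}\leq e^{\beta\Lambda_j^2}.$$
Since $\tau_j\geq\Lambda_j^{-2}$, the determinant is bounded below by a fixed negative power of $\Lambda_j$. As $\beta\leq\frac1{16}$ and $\Lambda_j\to+\infty$, this inequality is false for large $j$. Theorem~\ref{neg} is proved.

\section{Proof of Theorems~\ref{pos} and~\ref{complex}}\label{secpos}

The assumptions of both theorems are unchanged when $P$ is replaced by $P^*$. It is therefore enough to prove \eqref{obs} for $u(t)=e^{-tP}u_0$. Let $\omega$ be $\gamma$-thick with respect to $\rho$, and let $\vartheta\in(0,1)$ be given by Lemma~\ref{remez}. Since $\inf\rho>0$, every entire function $v\in L^2(\rr^n)$ satisfies
\begin{equation}\label{pointwise}
|v(x)|\leq C\|v\|_{L^2(\omega)}^\vartheta\sup_{z\in\cc^n,\ |z|\leq4\rho(x)}|v(x+z)|^{1-\vartheta},\qquad x\in\rr^n.
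\end{equation}
For a function $w\geq0$, we write $\|v\|_w=\|e^{-w}v\|$.

\subsection{Step 1. Chains of interpolation inequalities}
The following lemma is a variant of the telescoping arguments of~\cite{Mi2,PW}.

\begin{lemma}\label{chain}
Let $(w_j)_{j\geq0}$ be non-negative functions. Let $\tau_j>0$ and $A_j\geq0$ satisfy $\sum\tau_j\leq T/4$ and $\sum(1-\vartheta)^jA_j<+\infty$. Assume that, for all $j\geq0$ and $v\in L^2(\rr^n)$,
\begin{equation}\label{interp}
\|e^{-\tau_jP}v\|_{w_j}\leq e^{A_j}\|e^{-\tau_jP}v\|_{L^2(\omega)}^\vartheta\|v\|_{w_{j+1}}^{1-\vartheta}.
\end{equation}
Then $\int_{T/4}^{T/2}\|u(t)\|_{w_0}^2dt\leq C\int_0^T\|u(t)\|^2_{L^2(\omega)}dt$, with $C$ independent of $u_0$.
\end{lemma}

\begin{proof}
Let $T/4\leq t\leq T/2$, $t_j=t-\sum_{i<j}\tau_i$ and $p_j=\vartheta(1-\vartheta)^j$. Iterating \eqref{interp} $N$ times, and using $\|u(t_N)\|_{w_N}\leq\|u_0\|$ and the inequality between weighted geometric and arithmetic means, we find
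$$\|u(t)\|_{w_0}^2\leq C\|u_0\|^{2(1-\vartheta)^N}\prod_{j<N}\|u(t_j)\|_{L^2(\omega)}^{2p_j}\leq C(1-\vartheta)^N\|u_0\|^2+C\sum_{j<N}p_j\|u(t_j)\|^2_{L^2(\omega)}.$$
We let $N\to+\infty$ and integrate in $t$.
\end{proof}

\subsection{Step 2. Proof of Theorem~\ref{complex}}
Let $\ell=2k_0+1$. By~\cite[Theorem~1.2]{HPV}, there are $C,\tau_*>0$ such that, for $0<\tau\leq\tau_*$ and all multi-indices $\alpha,\alpha'$,
$$\|x^\alpha\partial_x^{\alpha'}e^{-\tau P}v\|_{L^\infty}\leq\tau^{-C}(C\tau^{-\ell/2})^{|\alpha|+|\alpha'|}(\alpha!\,\alpha'!)^{1/2}\|v\|.$$
Optimizing in $\alpha$ and summing the Taylor series, we see that $e^{-\tau P}v$ is entire and that
\begin{equation}\label{GS}
|(e^{-\tau P}v)(x+iy)|\leq\tau^{-C}\exp\big(-c\tau^\ell|x|^2+C\tau^{-\ell}|y|^2\big)\|v\|,\qquad x,y\in\rr^n.
\end{equation}
For every $V\geq1$, we have $\rho(x)\leq\eps(V)|x|+CV$. If $\tau\geq C_*\eps(V)^{1/\ell}$ with $C_*$ large enough, it follows that
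$$\sup_{|z|\leq4\rho(x)}|(e^{-\tau P}v)(x+z)|\leq\exp\big(-\tfrac c4\tau^\ell|x|^2+CV^2\tau^{-\ell}\big)\|v\|.$$
We insert this bound in \eqref{pointwise} and take the $L^2$-norm. This gives \eqref{interp} with zero weights and with the constant $\exp(CV^2\tau^{-\ell})$.

Choose $\nu>1$ with $\nu^{\ell+2}(1-\vartheta)<1$, and set $V_j=V_0\nu^j$ and $\tau_j=C_*\eps(V_j)^{1/\ell}+V_j^{-1}$. The integral condition shows that $\sum\tau_j\leq\min(\tau_*,T/4)$ for large $V_0$. Moreover, we can take $A_j=CV_j^{\ell+2}$. Lemma~\ref{chain} applies with $w_j=0$, and \eqref{obs} follows because $\|u(T)\|\leq\|u(t)\|$ for $t\leq T$.

\subsection{Step 3. A weighted interpolation inequality}
We now assume \eqref{P} and \eqref{H}. The exponent $1/k$ is reached by letting the weights $w_j$ follow the anisotropy of the kernel. Fix $\lambda>1$ such that
\begin{equation}\label{lambda}
(1-\vartheta)\lambda^4\leq1-\tfrac\vartheta2.
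\end{equation}

\begin{lemma}\label{onestep}
There are $\eta\in(0,\frac12)$ and $C_1>0$ with the following property. Let $w=\beta\psi_\theta$ with $\beta,\theta\in(0,1]$, and let $0<\tau\leq\eta\theta$ and $A\geq0$. Assume that
\begin{equation}\label{cond}
\forall x\in\rr^n,\quad C_1\big(\tau^{-2k-1}\rho(x)^2+\tau|x|^2\big)\leq(\lambda-1)w(x)+A.
\end{equation}
Then, for all $v\in L^2(\rr^n)$,
$$\|e^{-\tau P}v\|_{w/\lambda}\leq\beta^{-n/4}\tau^{-C_1}e^A\|e^{-\tau P}v\|^\vartheta_{L^2(\omega)}\|v\|_w^{1-\vartheta}.$$
\end{lemma}

\begin{proof}
We use the kernel \eqref{kernel}, which is entire in $x$. Let $Z=x'-e^{-\tau D}x$. We have $|x'-x|\leq|Z|+C\tau|x|$ and $|Z|^2\leq\tau\psi_\tau(Z)$. Hence, for any fixed $c'>0$ and all small $\tau$,
$$m(x')-m(x)\leq C|x||Z|+C|Z|^2+C\tau|x|^2\leq c'\psi_\tau(Z)+C_{c'}\tau|x|^2.$$
Together with \eqref{compare}, this gives, for $x,y,x'\in\rr^n$ and small $\tau$,
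\begin{equation}\label{kerbound}
|K_\tau(x+iy,x')|\leq\tau^{-C}\exp\big(C\tau^{-2k-1}|y|^2+C\tau|x|^2-c\psi_\tau(Z)\big).
\end{equation}
Next, $\delta_\theta^{-1}e^{-\tau D}\delta_\theta=e^{-(\tau/\theta)D_\theta}=1+O(\eta)$ and $\psi_\theta\leq\eta\psi_\tau$. Therefore
$$\psi_\theta(x')^{1/2}\leq(1+C\eta)\psi_\theta(x)^{1/2}+(\eta\psi_\tau(Z))^{1/2}.$$
For small $\eta$, we deduce that $w(x')\leq\lambda w(x)+\frac c2\psi_\tau(Z)$. By the Cauchy--Schwarz inequality,
$$|(e^{-\tau P}v)(x+iy)|\leq\tau^{-C}\exp\big(C\tau^{-2k-1}|y|^2+C\tau|x|^2+\lambda w(x)\big)\|v\|_w.$$
If $|z|\leq4\rho(x)$, then $w(x+\re z)\leq\lambda w(x)+C\tau^{-2k-1}\rho(x)^2$. For $C_1$ large enough, \eqref{cond} and the inequality $\lambda^2+\lambda-1\leq\lambda^3$ thus imply
$$\sup_{|z|\leq4\rho(x)}|(e^{-\tau P}v)(x+z)|\leq\tau^{-C}e^{\lambda^3w(x)+A}\|v\|_w.$$
We insert this bound in \eqref{pointwise} and multiply by $e^{-w/\lambda}$. By \eqref{lambda}, the remaining dependence on $x$ is bounded by $e^{-\vartheta w(x)/(2\lambda)}$. Since $w\geq\beta|x|^2$, the $L^2$-norm of this function is at most $C\beta^{-n/4}$.
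\end{proof}

\subsection{Step 4. Proof of Theorem~\ref{pos}}
Recall that $\dist(x,E_{k-1})=|\Pi_kx|$. The assumptions on $\rho$ imply that, for every $\eps_0>0$, there is $C_2>0$ such that
$$\forall V\geq1,\ \forall x\in\rr^n,\quad\rho(x)\leq\eps_0|\Pi_kx|+\eps(V)|x|+C_2V.$$
Indeed, one uses $\rho(x)=o(|x|)$ when $|\Pi_kx|>\sigma|x|$, and the monotonicity of $\eps$ otherwise. We have $|\Pi_kx|^2\leq\theta^{2k+1}\psi_\theta(x)$ and $|x|^2\leq\theta\psi_\theta(x)$. For $\tau=\eta\theta$, it follows that
$$\tau^{-2k-1}\rho(x)^2+\tau|x|^2\leq\Big(3\eta^{-2k-1}\big(\eps_0^2+\eps(V)^2\theta^{-2k}\big)+\theta^2\Big)\psi_\theta(x)+3C_2^2V^2\tau^{-2k-1}.$$
After fixing $\eps_0$ small, we obtain $\theta_*\in(0,1)$ and $C_*>0$ such that \eqref{cond} holds with
\begin{equation}\label{range}
w=\psi_\theta,\qquad\tau=\eta\theta,\qquad A=CV^2\theta^{-2k-1},\qquad\text{whenever }\ C_*\eps(V)^{1/k}\leq\theta\leq\theta_*.
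\end{equation}

Let $\nu=\lambda^{1/(2k+1)}$. For $j\geq0$, define
$$V_j=V_0\nu^j,\qquad\theta_j=C_*\sum_{i\geq0}\nu^{-|i-j|}\eps(V_i)^{1/k},\qquad w_j=\psi_{\theta_j},\qquad\tau_j=\eta\theta_{j+1}.$$
By \eqref{dini}, we can fix $V_0$ so large that $\sum\theta_j\leq\min(\theta_*,T/8)$. We have $\theta_j\geq C_*\eps(V_j)^{1/k}$ and $\theta_j\leq\nu\theta_{j+1}$, and the second inequality gives $w_{j+1}\leq\lambda w_j$. Lemma~\ref{onestep} and \eqref{range}, applied with $\theta=\theta_{j+1}$ and $V=V_{j+1}$, therefore give \eqref{interp} for all $j\geq0$, with
$$A_j\leq C\nu^{(2k+3)j}\leq C\lambda^{2j}.$$
By \eqref{lambda}, the series $\sum(1-\vartheta)^jA_j$ converges.

It remains to remove the weight $w_0$. Let $t_*=\min(\tau_*,T/2)$. By \eqref{GS} for $P^*$, there is $\beta_*>0$ such that $e^{\beta_*|x|^2}e^{-t_*P^*}$ is bounded on $L^2(\rr^n)$. By duality and the contraction property,
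\begin{equation}\label{final}
\|u(T)\|\leq C\|e^{-\beta_*|x|^2}u(t)\|,\qquad0\leq t\leq T/2.
\end{equation}
Choose an integer $I\geq1$ such that $\lambda^{-I}w_0\leq\beta_*|x|^2$, and set $w_j=\lambda^jw_0$ for $-I\leq j<0$. Since $\rho$ is locally bounded and $\rho(x)=o(|x|)$, each of these weights, and $w_0$ itself, satisfies \eqref{cond} for every sufficiently small $\tau$ and some finite $A$ depending on $\tau$. Lemma~\ref{onestep} thus provides \eqref{interp} for $-I\leq j<0$ as well, with times $\tau_j\leq T/(8I)$. We apply Lemma~\ref{chain} to the sequence $(w_j)_{j\geq-I}$ and use \eqref{final}. This gives \eqref{obs}, and Theorem~\ref{pos} is proved.

\section{Appendix}\label{app}

\subsection{Ornstein--Uhlenbeck operators and their dilations}\label{appOU}
Assume \eqref{H}. The pair $(B,Q)$ is then controllable and the pair $(B,R)$ is observable. By Kalman's theorem on algebraic Riccati equations, see e.g.~\cite{LR}, there is a positive definite symmetric matrix $M$ such that
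$$MQM+\tfrac12(MB+B^TM)=R.$$
Set $m(x)=\frac12Mx\cdot x$, $D=B+2QM$ and $\lambda_0=\Tr(QM)+\frac12\Tr B$. A direct computation gives
\begin{equation}\label{conj}
P(e^{-m}g)=e^{-m}(L+\lambda_0)g,\qquad L=-\dv(Q\nabla)+Dx\cdot\nabla.
\end{equation}
In particular, $Pe^{-m}=\lambda_0e^{-m}$.

Since $D-B$ takes its values in $E_0=\Ran Q$, we have $E_{j+1}=E_0+DE_j$. Let $\Pi_j$ be the orthogonal projection onto $F_j=E_j\ominus E_{j-1}$, with $E_{-1}=\{0\}$. For $0<\tau\leq1$, we use the usual dilations of Kolmogorov operators, see~\cite{LP}:
$$\delta_\tau=\sum_{j=0}^k\tau^j\Pi_j,\qquad\psi_\tau(x)=\tau^{-1}|\delta_\tau^{-1}x|^2=\sum_{j=0}^k\tau^{-2j-1}|\Pi_jx|^2.$$
As $\Pi_iD\Pi_j=0$ for $i>j+1$, we have
$$D_\tau:=\tau\delta_\tau^{-1}D\delta_\tau=\sum_{i\leq j+1}\tau^{1+j-i}\Pi_iD\Pi_j=D_0+O(\tau),\qquad D_0:=\sum_{j<k}\Pi_{j+1}D\Pi_j.$$
Note that $D_0^T$ vanishes on $E_0$, and that $D_0F_j=F_{j+1}$ for $j<k$. The change of variables $t=t_0+\tau s$, $x=\sqrt\tau\delta_\tau y$ transforms $\tau(\partial_t+L)$ into $\partial_s+L_\tau$, where
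$$L_\tau=-\dv(Q\nabla)+D_\tau y\cdot\nabla.$$

For a real matrix $N$ and $s\in\rr$, let
\begin{equation}\label{W}
W_s(N)=\int_0^se^{-s'N}Qe^{-s'N^T}ds'.
\end{equation}
The pair $(D_\tau,Q)$ is controllable for every $0\leq\tau\leq1$, including $\tau=0$. By compactness, for each fixed $s\neq0$, the matrices $\operatorname{sgn}(s)W_s(D_\tau)$ are positive definite uniformly in $\tau\in[0,1]$. Since $W_\tau(D)=\tau\delta_\tau W_1(D_\tau)\delta_\tau$, it follows that
\begin{equation}\label{compare}
c\psi_\tau(x)\leq W_\tau(D)^{-1}x\cdot x\leq C\psi_\tau(x)\leq C\tau^{-2k-1}|x|^2,\qquad0<\tau\leq1.
\end{equation}
With $G$ a standard Gaussian vector, Kolmogorov's formula reads
\begin{equation}\label{kolmo}
(e^{-sL_\tau}v)(y)=\mathbb E\,v\big(e^{-sD_\tau}y+(2W_s(D_\tau))^{1/2}G\big),\qquad s\geq0.
\end{equation}
We apply it with $\tau=1$, so that $L_1=L$, and use \eqref{conj}. This shows that $e^{-sP}$ has the kernel
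\begin{equation}\label{kernel}
K_s(x,x')=\frac{e^{-\lambda_0s+m(x')-m(x)}}{\sqrt{\det(4\pi W_s(D))}}\exp\Big(-\frac14W_s(D)^{-1}Z\cdot Z\Big),\qquad Z=x'-e^{-sD}x.
\end{equation}
The identity is first obtained on $C_c^\infty(\rr^n)$, where it defines a solution with values in $\mathscr S(\rr^n)$. For small $s$, it extends to $L^2(\rr^n)$ by \eqref{kerbound}.

\subsection{Two lemmas of complex analysis}
The first one is a local Phragm\'en--Lindel\"of principle. What matters is that its exponent is larger than $2$.

\begin{lemma}\label{PL}
Let $0<\alpha<\pi/2$. There are $\mu>2$ and $C>0$ with the following property. Let $r,\Lambda,A>0$, and let $w$ be subharmonic on $\cc$, with $w\leq A$ on $\Omega=\{|z|\leq\Lambda,\ \re z\geq0\}$. Assume that $w\leq0$ on $[-i\Lambda,i\Lambda]$ and on $\{r\leq|z|\leq\Lambda,\ |\arg z|\leq\alpha\}$. Then $w\leq CA(r/\Lambda)^\mu$ on $\Omega\cap\{|z|\leq r\}$.
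\end{lemma}

\begin{proof}
Choose $\mu>2$ such that $\mu(\frac\pi2-\alpha)<\pi$, and let $\alpha_0=\frac12(\alpha+\frac\pi2)$. There is $C_1\geq1$ such that $C_1\cos(\mu(\varphi-\alpha_0))\geq1$ for $\alpha\leq\varphi\leq\frac\pi2$. Let $l=(2C_1)^{1/\mu}$. If $lr>\Lambda$, the conclusion holds with $C=l^\mu$. Otherwise, let $A'$ be the supremum of $\max(w,0)$ on $\Omega\cap\{|z|\leq r\}$. The harmonic function
$$C_1\big(A'(r/|z|)^\mu+A(|z|/\Lambda)^\mu\big)\cos\big(\mu(\arg z-\alpha_0)\big)$$
dominates $w$ on the boundary of $\{r\leq|z|\leq\Lambda,\ \alpha\leq\arg z\leq\frac\pi2\}$, and hence inside. The conjugate region is treated in the same way. Consequently,
$$w\leq\tfrac12A'+C_1A(lr/\Lambda)^\mu$$
on the boundary of the half-disc $\Omega\cap\{|z|\leq lr\}$. By the maximum principle, $A'$ is bounded by the same quantity, so $A'\leq2C_1A(lr/\Lambda)^\mu$.
\end{proof}

The second lemma is a standard consequence of a result of Kovrijkine, and the argument follows~\cite{Ko,BJP,MPS}.

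\begin{lemma}\label{remez}
Let $0<\gamma\leq1$. There are $\vartheta\in(0,1)$ and $C>0$, depending only on $\gamma$ and $n$, such that for every entire function $v$ on $\cc^n$, every $x\in\rr^n$, $r>0$, and every measurable $E\subset B(x,r)$ with $|E|\geq\gamma|B(x,r)|$,
$$|v(x)|\leq C\big(r^{-n/2}\|v\|_{L^2(E)}\big)^\vartheta\sup_{z\in\cc^n,\ |z|\leq4r}|v(x+z)|^{1-\vartheta}.$$
\end{lemma}

\begin{proof}
We may assume that $v(x)\neq0$. By Chebyshev's inequality, $|v|\leq(2/|E|)^{1/2}\|v\|_{L^2(E)}$ on a set $E'\subset E$ with $|E'|\geq|E|/2$. Polar coordinates centered at $x$ provide a unit vector $\xi$ such that $J=\{t\in[0,1]:x+tr\xi\in E'\}$ has measure at least $\gamma/(2n)$. We use~\cite[Lemma~1]{Ko}: there is an absolute constant $C>1$ such that every function $\varphi$ holomorphic on $\{|z|<5\}$ with $|\varphi(0)|\geq1$ satisfies
$$\sup_{[0,1]}|\varphi|\leq(C/|J|)^{\log_2N}\sup_J|\varphi|,\qquad N=\sup_{|z|\leq4}|\varphi(z)|.$$
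For $\varphi(z)=v(x+zr\xi)/v(x)$, this gives $1\leq N^p\sup_J|\varphi|$ with $p=\log_2(2nC/\gamma)$. The lemma follows with $\vartheta=1/(1+p)$.
\end{proof}

\end{document}
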